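\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\hX}{\widehat{X}}
\newcommand{\bfj}{\mathbf{j}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Dense triangle-free binary matroids]{A short proof of the critical threshold for triangle-free binary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35}
\keywords{matroids, critical number, sum-free sets}

\begin{abstract}
We give a short, self-contained proof of the theorem of Geelen and Nelson that simple triangle-free binary matroids of density at least $\tfrac14+\eps$ have bounded critical number. It uses only inclusion-exclusion for four sets and the orthogonality of characters. The same argument gives their extension to matroids with few triangles, with a quadratic bound in place of a tower. We also give a one-page proof, from Kleitman's diameter theorem, of the sharp result of Bruen and Wehlau that density greater than $\tfrac14$ forces critical number at most $2$.
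\end{abstract}

\maketitle

\section{Introduction}

A simple binary matroid $M$ of rank $r$ can be identified with a spanning set $X$ of nonzero vectors in $\GF(2)^r$. Its \emph{critical number} $\chi(M)$ is the least codimension of a subspace that avoids $X$, and $M$ is \emph{triangle-free} if no three elements of $X$ sum to zero. Geelen and Nelson~\cite{gn} showed that $\tfrac14$ is the density at which triangle-free matroids begin to have bounded critical number. Their result consists of the following two theorems, the first of which we state with an explicit constant.

\begin{theorem}\label{upper}
Let $\eps>0$. If $M$ is a simple triangle-free binary matroid with $|M|\ge\left(\tfrac14+\eps\right)2^{r(M)}$, then $\chi(M)\le 1/(4\eps^2)$.
\end{theorem}

\begin{theorem}\label{lower}
Let $\eps>0$ and let $c$ be a positive integer. Some simple triangle-free binary matroid $M$ satisfies $|M|\ge\left(\tfrac14-\eps\right)2^{r(M)}$ and $\chi(M)=c$.
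\end{theorem}

The difficulty lies in Theorem~\ref{upper}, and the purpose of this paper is to prove it simply. Write $t(v)$ for the normalised number of ways to express $v$ as a sum of three elements of $X$. If $M$ is triangle-free, then $t(0)=0$. Since four translates of $X$ are too large to be disjoint, $t$ is bounded away from zero on $X$. On the other hand, $t$ is nearly constant on a subspace of bounded codimension, so this subspace avoids $X$. Sections~\ref{fourier} and~\ref{trianglefree} supply the details, and rely on no outside result.

\subsection*{Earlier proofs}
The proof in~\cite{gn} applies Green's regularity lemma~\cite{green} and a counting lemma, and bounds $\chi(M)$ by a tower whose height has order $\eps^{-9}$. A second route comes from finite geometry. Building on the structure theory of large complete caps due to Davydov and Tombak~\cite{dt}, Bruen and Wehlau~\cite[Theorem~3.16]{bw} obtained the following result; the matroid formulation is taken from Tidor~\cite{tidor}.

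\begin{theorem}\label{sharp}
If $M$ is a simple triangle-free binary matroid with $|M|>\tfrac14 2^{r(M)}$, then $\chi(M)\le 2$.
\end{theorem}

This statement is Conjecture~1.3 of~\cite{gn}. Campbell, Geelen and Nelson~\cite{cgn} proved it for densities above $\tfrac{33}{128}$ by a structural case analysis, and Tidor~\cite{tidor} used it as the base case for a generalisation to all binary projective geometries. In Section~\ref{two} we give a short proof of Theorem~\ref{sharp} that needs no structure theory of caps. That section is not used in the proofs of Theorems~\ref{upper} and~\ref{lower}.

\subsection*{Related methods}
The subspace in our proof is the annihilator of the large Fourier coefficients, a device that goes back to Bogolyubov~\cite{bog}. Liu, Wu, Yang and Zhang~\cite{lwyz} recently combined this device with supersaturation to show that certain linear equations over prime fields have chromatic threshold zero. Their argument requires at least three of the coefficients to sum to zero, which excludes $x+y=z$. Our contribution is the observation that, above density $\tfrac14$, a count of four translates (Lemma~\ref{four}) provides all the supersaturation that is needed. Fourier analysis and unions of translates are also used in~\cite{tidor}, in the study of larger projective geometries.

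\section{Fourier coefficients}\label{fourier}

Let $V=\GF(2)^n$, and let $X\subseteq V$ be a nonempty set with $|X|=\alpha|V|$. For $\xi,v\in V$, define
\begin{align*}
\hX(\xi)&=|V|^{-1}\sum_{x\in X}(-1)^{\xi\cdot x},\\
t(v)&=|V|^{-2}\,\bigl|\{(x,y,z)\in X^3: x+y+z=v\}\bigr|.
\end{align*}
Thus $\hX(0)=\alpha$. The sum $\sum_{\xi\in V}(-1)^{\xi\cdot w}$ is $|V|$ for $w=0$ and is $0$ otherwise, so expanding the squares and cubes gives
\begin{equation}\label{identities}
\sum_{\xi\ne0}\hX(\xi)^2=\alpha-\alpha^2
\qquad\text{and}\qquad
t(v)=\sum_{\xi\in V}\hX(\xi)^3(-1)^{\xi\cdot v}.
\end{equation}

The following lemma is Bogolyubov's argument, applied to three summands.

\begin{lemma}\label{flat}
For each $\delta>0$, there is a subspace $H$ of $V$, of codimension at most $1/(4\delta^2)$, such that $t(v)-t(0)<2\delta\alpha$ for all $v\in H$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of nonzero $\xi$ with $|\hX(\xi)|\ge\delta$, and let $H=\Gamma^\perp$. By~\eqref{identities} we have $\delta^2|\Gamma|\le\alpha-\alpha^2\le\tfrac14$, which bounds the codimension. If $v\in H$, then each $\xi\in\Gamma\cup\{0\}$ contributes equally to $t(v)$ and $t(0)$, so
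\[
t(v)-t(0)\le 2\sum_{\xi\notin\Gamma\cup\{0\}}|\hX(\xi)|^3\le 2\delta(\alpha-\alpha^2)<2\delta\alpha.\qedhere
\]
\end{proof}

\section{Triangle-free binary matroids}\label{trianglefree}

We keep the notation of Section~\ref{fourier}. If $0\notin X$, then $M(X)$ denotes the simple binary matroid that $X$ represents. For $v\in V$, let
\[
d(v)=|V|^{-1}\,|X\cap(X+v)|.
\]
An element $x$ of $M(X)$ lies in exactly $\tfrac12d(x)|V|$ triangles. Counting the solutions of $x+y+z=v$ according to the value of $x$ gives
\begin{equation}\label{average}
t(v)=|V|^{-1}\sum_{x\in X}d(v+x).
\end{equation}

The constant $\tfrac14$ enters through the next lemma.

\begin{lemma}\label{four}
For all $u,v\in V$, we have $d(u)+d(v)+d(u+v)\ge2\alpha-\tfrac12$.
\end{lemma}

\begin{proof}
Consider the sets $X$, $X+u$, $X+v$ and $X+u+v$. Their six pairwise intersections have densities $d(u)$, $d(v)$ and $d(u+v)$, each occurring twice. By inclusion-exclusion, their union has density at least $4\alpha-2\bigl(d(u)+d(v)+d(u+v)\bigr)$, and this quantity is therefore at most $1$.
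\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Write $M=M(X)$ with $V=\GF(2)^{r(M)}$, so that $\alpha\ge\tfrac14+\eps$. As $M$ has no triangles, $d$ vanishes on $X$. Lemma~\ref{four} then gives $d(v+x)\ge2\eps$ for all $v,x\in X$. By~\eqref{average}, we have $t(0)=0$ and $t(v)\ge2\eps\alpha$ for every $v\in X$. Hence the subspace given by Lemma~\ref{flat} with $\delta=\eps$ avoids $X$.
\end{proof}

Geelen and Nelson in fact proved a stronger statement~\cite[Theorem~3.2]{gn}, which allows each element to lie in a small number of triangles. Our proof yields this as well, with polynomial bounds.

\begin{theorem}\label{robust}
Let $\eps>0$, and let $M$ be a simple binary matroid with $|M|\ge\left(\tfrac14+\eps\right)2^{r(M)}$. If each element of $M$ lies in at most $\tfrac{\eps}{6}2^{r(M)}$ triangles, then $\chi(M)\le\eps^{-2}$.
\end{theorem}

\begin{proof}
With the same notation, we now have $d\le\tfrac{\eps}{3}$ on $X$. For $v,x\in X$, Lemma~\ref{four} gives
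\[
d(v+x)-d(x)\ge2\eps-d(v)-2d(x)\ge\eps.
\]
So $t(v)-t(0)\ge\eps\alpha$ for every $v\in X$, by~\eqref{average}, and the subspace given by Lemma~\ref{flat} with $\delta=\tfrac{\eps}{2}$ avoids $X$.
\end{proof}

\subsection*{The lower bound}
For completeness we prove Theorem~\ref{lower}. The construction is essentially that of~\cite{gn}, which is modelled on Ruzsa's niveau sets (see~\cite{survey}); only the verification is shortened. We write $\wt(x)$ for the Hamming weight of a vector $x$.

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $k=c-1$, let $n>3k+2$, and define subsets of $\GF(2)\times\GF(2)^n$ by
\[
X=\{(0,x):\wt(x)\ge n-k\},\qquad
Y=\left\{(1,y):\wt(y)<\tfrac12(n-k)\right\}.
\]
A triangle in $X\cup Y$ would have zero or two elements in $Y$. However, three elements of $X$ have a sum of weight at least $n-3k>0$, and two elements of $Y$ have a sum of weight less than $n-k$. So $M(X\cup Y)$ is triangle-free. The set $Y$ has rank $n+1$. The binomial coefficients $\binom ni$ are symmetric about $n/2$ and are uniformly $o(2^n)$, so we can choose $n$ such that $|Y|\ge\left(\tfrac14-\eps\right)2^{n+1}$.

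Let $U$ be a subspace of codimension at most $k$, and let $U_0=\{x:(0,x)\in U\}$. The quotient $\GF(2)^n/U_0$ has dimension at most $k$ and is spanned by the images of the standard basis vectors. The all-ones vector $\bfj$ is therefore congruent modulo $U_0$ to a vector $z$ of weight at most $k$, and $(0,\bfj+z)\in U\cap X$. Thus $\chi(M(X\cup Y))\ge c$.

Now delete the elements of $X$ one at a time. Each deletion lowers the critical number by at most one, since a nonzero vector in a subspace is avoided by some hyperplane of that subspace. As $\chi(M(Y))=1$, one of the matroids in this sequence has critical number exactly $c$.
\end{proof}

\section{Critical number two}\label{two}

To prove Theorem~\ref{sharp}, we find a hyperplane whose complement is dense in $X$, and show that this hyperplane contains no odd circuit. We use the following theorem of Kleitman~\cite{kleitman}.

\begin{theorem}[Kleitman's diameter theorem]\label{diameter}
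Let $m$ and $s$ be integers with $m>2s\ge0$. If $A\subseteq\GF(2)^m$ and $\wt(a+b)\le2s$ for all $a,b\in A$, then $|A|\le\sum_{i=0}^s\binom mi$.
\end{theorem}

Part~(ii) of the next lemma is due to Geelen~\cite{geelen}. We include it because the two parts have a common proof.

\begin{lemma}\label{cosets}
Let $M(X)$ be triangle-free, let $C$ be a circuit of $M(X)$ with $2k+1$ elements, and let $W=\spn(C)$. Then $k\ge2$ and $|W|=4^k$, and each coset of $W$ contains
\begin{enumerate}[\rm(i)]
\item at most $\tfrac12\left(4^k-\binom{2k}{k}\right)$ elements of $X$, and
\item at most $2k+1$ elements of $X$, if $C$ is a smallest odd circuit of $M(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions $k\ge2$ and $|W|=4^k$ are immediate. Each $w\in W$ is the sum of exactly two subsets of $C$. These are complementary, so exactly one has even size; call it $D(w)$. Fix $e\in C$. Sending $w$ to the characteristic vector of $D(w)\setminus\{e\}$ identifies $W$ linearly with $\GF(2)^{2k}$, and under this identification $\wt(w)\le|D(w)|$.

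Let $x,y\in X$ lie in the same coset of $W$, and let $D=D(x+y)$. Then $x$, $y$ and the elements of $C\setminus D$ form a list of $2k+3-|D|$ vectors of $X$ with sum zero. This list has odd length. After cancelling equal pairs we are left with a disjoint union of circuits, one of which is odd.

Since there are no triangles, it follows that $2k+3-|D|\ge5$, and so $\wt(x+y)\le2k-2$. If $C$ is a smallest odd circuit, then $2k+3-|D|\ge2k+1$, and so $\wt(x+y)\le2$. Translate the coset to $W$, and apply Theorem~\ref{diameter} with $m=2k$, taking $s=k-1$ for (i) and $s=1$ for (ii).
\end{proof}

The first step below is standard. It amounts to Hoffman's eigenvalue bound for the Cayley graph of $X$; compare~\cite[Lemma~5.1]{rz}.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Write $M=M(X)$ with $V=\GF(2)^{r(M)}$, so that $\tfrac14<\alpha<1$. Choose a nonzero $\xi$ minimising $\hX(\xi)$, and let $\lambda=-\hX(\xi)$. By~\eqref{identities},
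\[
0=t(0)\ge\alpha^3-\lambda(\alpha-\alpha^2),
\]
so $\lambda\ge\alpha^2/(1-\alpha)$. Let $H=\xi^\perp$, and let $\alpha_0$ and $\alpha_1$ be the densities of $X$ in $H$ and in $V\setminus H$ respectively. Then
\[
\alpha_0+\alpha_1=2\alpha>\tfrac12
\qquad\text{and}\qquad
\alpha_1=\alpha+\lambda\ge\frac{\alpha}{1-\alpha}>\tfrac13.
\]

Suppose that $M(X\cap H)$ has an odd circuit. Let $C$ be a smallest one, with $|C|=2k+1$. Both $H$ and $V\setminus H$ are unions of cosets of $\spn(C)$. Applying Lemma~\ref{cosets}(i) to $X$, and Lemma~\ref{cosets}(ii) to $X\cap H$, we obtain
\[
\alpha_1\le\frac12-\frac{1}{2\cdot4^{k}}\binom{2k}{k}
\qquad\text{and}\qquad
\alpha_0\le\frac{2k+1}{4^k}.
\]
If $k=2$, then $\alpha_1\le\tfrac5{16}<\tfrac13$. If $k\ge3$, then $\binom{2k}{k}\ge\binom{2k}{2}\ge2(2k+1)$, and so $\alpha_0+\alpha_1\le\tfrac12$. Each case is a contradiction.

Thus every circuit of $M(X\cap H)$ is even. Choose a linear functional on $H$ that equals $1$ on a basis of this matroid. Every element of $X\cap H$ is the sum of an odd number of elements of the basis, so the functional equals $1$ on all of $X\cap H$. Its kernel avoids $X$ and has codimension at most $2$ in $V$.
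\end{proof}

\end{document}
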